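\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathbb C}\newcommand{\im}{\mathrm i}
\newcommand{\cT}{\mathcal T}\newcommand{\cE}{\mathcal E}\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}\newcommand{\cG}{\mathcal G}\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\ta}{\mathtt a}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}\DeclareMathOperator{\sgn}{sgn}
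\DeclareMathOperator{\spec}{spec}\DeclareMathOperator{\ad}{ad}

\title{Sharp and almost everywhere reducibility\\ for the fast driven Klein--Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Klein--Gordon equation on an interval, driven by a quasi-periodic potential of size $A\ge1$ with $\nu$ frequencies of size $M$. If $A/M$ is small, the equation is conjugate to a real diagonal one outside a set of frequencies of relative measure $O(\frac AM\log\frac MA)$, or $O(\frac AM)$ when $\nu=1$. These bounds are optimal for every nonzero profile of the potential. We then allow finitely many unstable modes and show that reducibility holds for almost every frequency satisfying two explicit arithmetic conditions, which do not involve the potential. For a periodic driving it holds for almost every frequency, fast or not, whatever the size of the potential.
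\end{abstract}

\section{Introduction}
This paper is about the equation
\begin{equation}\label{KG}
u_{tt}-u_{xx}+q(x)u+V(\omega t,x)u=0,\qquad u(t,0)=u(t,\pi)=0,
\end{equation}
where $V:\T^\nu\times[0,\pi]\to\R$ is not small and $\omega$ lies in the annulus $R_M:=\{M\le|\omega|\le2M\}\subset\R^\nu$.

Franzoi and Maspero \cite{FM} treated a constant $q\geq0$ and a fixed $V$, analytic and of zero average in the angles. Given a small $\gamma_*$ and $\alpha\in(0,1)$, they showed that for large $M$ the equation is conjugate to a constant, real diagonal one, outside a set of relative measure $O(\gamma_*)$. Their transformation is $O(M^{-(1-\alpha)/2})$-close to the identity, and the $j$-th eigenvalue moves by $O(M^{-1}j^{-\alpha})$. Franzoi \cite{F} later obtained the same bounds on the circle, for variable $q$ and Sobolev potentials. Sun \cite{Sun} adapted the method to Schr\"odinger equations with smoothing drivings. For small perturbations of wave equations see \cite{Li,BFPT} and their references.

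These works leave two questions. The first is how many frequencies really have to be discarded. We determine the order of their measure, uniformly for potentials as large as a small multiple of $M$. The obstruction is classical parametric resonance \cite{YS}.

The second is what happens at the discarded frequencies. For finite dimensional systems close to constant ones, Eliasson \cite{E92}, Krikorian \cite{Kr} and He--You \cite{HY} proved that reducibility extends through the resonances to almost all values of a parameter. We prove a theorem of this type for \eqref{KG}, for which we know of no earlier one. The weaker property of almost reducibility has been considered for the wave equation by Eliasson \cite{E}.

\subsection{Main results}
As in \cite{FM}, solutions are extended to odd functions of $x\in\T$ and coefficients to even ones. We always assume that $q\in C^\infty(\T,\R)$ is even and that $B^2:=-\partial_{xx}+q$ is positive definite on odd functions. Its eigenvalues are $\lambda_j^2$, with $\lambda_j>0$, $j\ge1$. The conditions on the driving are:
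\begin{itemize}
\item[({\bf V1})] $V$ is real, even in $x$, and $\|V\|_{\rho,S}:=\sum_{k\in\Z^\nu}e^{\rho|k|}(1+|k|)^S\|\widehat V(k,\cdot)\|_{C^S(\T)}<\infty$;
\item[({\bf V2})] $\widehat V(0,\cdot)=0$.
\end{itemize}
Here $\rho\ge0$, and $\rho=0$ means finite smoothness. In the variable $\varphi=B^{1/2}u+\im B^{-1/2}u_t$, equation \eqref{KG} becomes $\im\dot\varphi=B\varphi+\frac12B^{-1/2}VB^{-1/2}(\varphi+\bar\varphi)$. Let $z_j$ and $z_{-j}$ be the coefficients of $\varphi$ and $\bar\varphi$ in a real orthonormal eigenbasis $(\psi_j)$ of $B$. Put $\lambda_{-j}:=-\lambda_j$. With indices $a,b\in\Z\setminus\{0\}$ we obtain
\begin{equation}\label{sys}
\im\dot z=(\Lambda+W(\omega t))z,\qquad \Lambda=\diag(\lambda_a),\qquad
W_{ab}(\theta)=\sgn(a)\frac{\la V(\theta)\psi_{|b|},\psi_{|a|}\ra}{2\sqrt{|\lambda_a\lambda_b|}} .
\end{equation}
The phase space $\ell^2_r:=\{z:\sum|a|^{2r}|z_a|^2<\infty\}$ is the space $\mathcal H^r\times\mathcal H^r$ of \cite{FM}. For $0<x\le\frac12$ put
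\[
\Phi_1(x):=x,\qquad \Phi_\nu(x):=x\log(1/x)\quad(\nu\ge2).
\]

\begin{thm}\label{T1}
For every $r\ge0$ there are $S=S(\nu,r)$ and $C=C(\nu,r,q)$ with the following property. Assume {\rm({\bf V1}), ({\bf V2})} and $\|V\|_{\rho,S}\le A$, with $A\ge1$. Let $0<\gamma\le\frac12$ and $M\ge CA/\gamma$. Then there is $\Omega_\infty\subset R_M$ with
\[
\meas(R_M\setminus\Omega_\infty)\le C\,\Phi_\nu(\gamma)\meas(R_M)
\]
such that, for $\omega\in\Omega_\infty$, a change of variables $z=\cT(\omega t)z'$ conjugates \eqref{sys} to $\im\dot z'=\diag(\mu_a)z'$. The $\mu_a=-\mu_{-a}$ are real and Lipschitz in $\omega$, and
\begin{equation}\label{bounds}
\sup_{|\Im\theta|\le\rho}\|\cT(\theta)^{\pm1}-\one\|_{\mathcal L(\ell^2_r)}\le\frac{CA}{\gamma M},\qquad
|\mu_j-\lambda_j|\le\frac{CA^2}{\gamma M(\gamma M+j)} .
\end{equation}
If $\rho>0$, then $\cT$ is holomorphic for $|\Im\theta|<\rho$.
\end{thm}

\begin{rem}
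Fix $V$ and $\gamma$, as in \cite{FM}. Then $\cT-\one=O(M^{-1})$, which is optimal (Remark \ref{Topt}), and $\mu_j-\lambda_j=O(M^{-1}(M+j)^{-1})$. In particular the endpoint $\alpha=1$ is reached by a transformation close to the identity; compare the final remark of \cite{FM}. For the circle see Remark \ref{per}.
\end{rem}

\begin{thm}\label{T2}
Let $V_0\ne0$ satisfy {\rm({\bf V1}), ({\bf V2})} with $S=S(\nu,0)$. There is $c>0$ such that, if $V=AV_0$ and $1\le A\le cM$, then \eqref{sys} has an exponentially growing solution in $\ell^2_0$ for all $\omega$ in a subset of $R_M$ of relative measure at least $c\,\Phi_\nu(A/M)$.
\end{thm}

Here exponential growth means $\limsup_{t\to\infty}t^{-1}\log\|z(t)\|>0$. Choosing $\gamma$ proportional to $A/M$ in Theorem \ref{T1} answers the first question.

\begin{cor}
Let $V=AV_0$ with $A\geq 1$ and $A/M$ small. The frequencies in $R_M$ for which \eqref{sys} is not conjugate in $\ell^2_0$ to a constant real diagonal system have relative (outer) measure comparable to $\Phi_\nu(A/M)$.
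\end{cor}

The next theorem concerns the second question. It does not need ({\bf V2}), so the positivity of $B^2$ is no restriction in it.

\begin{thm}\label{T3}
Assume {\rm({\bf V1})} for some $\rho>0$ and all $S$. The conclusion below holds:
\begin{itemize}
\item[(a)] if $\nu=1$, for almost every $\omega\in\R$;
\item[(b)] if $\nu\ge2$, for any integers $p\ge1$, $\tau>\nu$ and any $M\ge M_*(q,V,p,\tau)$, for almost every $\omega\in R_M$ such that
\begin{align}
|\omega\cdot k|&\ge M^{1/p}&&\text{for }0<|k|\le(\log M)^2,\label{fast}\\
\dist(\omega\cdot k,\Z)&\ge M^{-p}|k|^{-\tau}&&\text{for all }k\ne0.\label{dio}
\end{align}
\end{itemize}
There is a real analytic map $\theta\mapsto\cT(\theta)$, with values in the invertible operators of $\ell^2_r$ for every $r\ge0$, which conjugates \eqref{sys} to
\[
\im\dot z'=\big(H_0\oplus\diag(\mu_a)_{|a|>a_0}\big)z'.
\]
Here $H_0$ is a constant matrix of finite size $2a_0$, and the $\mu_a=\lambda_a+O(1/|a|)$ are real.
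\end{thm}

\begin{cor}
For the frequencies of Theorem \ref{T3}, the norm of the propagator in each $\ell^2_r$ is comparable to $1+\|e^{-\im tH_0}\|$. Moreover, \eqref{sys} is conjugate to a constant real diagonal system if and only if all its solutions in $\ell^2_0$ are bounded on $\R$.
\end{cor}

\begin{rem}
Condition \eqref{fast} says that the low harmonics of the driving are indeed fast. For $p\ge2$ and large $M$ it is automatic in any cone $\{|\omega\cdot k|\ge\gamma|\omega||k|^{-\tau}\ \forall k\neq0\}$. Condition \eqref{dio} removes relative measure $O(M^{-p})$. Thus in such a cone reducibility fails on a set of relative measure $O(M^{-\infty})$. We do not prove that this set is null when $\nu\geq2$. In Theorem \ref{T3}, $\cT$ is only complex linear, and $a_0$, the size of $\cT$ and its width of analyticity depend on $\omega$.
\end{rem}

\subsection{Scheme of the proof}
\paragraph{Truncated Magnus normal form and KAM.} The first step is the Magnus normal form of \cite{ADHH,FM}, including the nilpotency observed in \cite{FM}. We apply it only to modes below an effective speed $J$, since the higher ones are already weakly coupled. A standard KAM iteration \cite{Ku,BBM} is then run in each unit cube of frequencies, with a Melnikov constant adapted to the cube. The logarithm comes from the distribution of $J$.

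\paragraph{Parametric resonance.} Near $\omega\cdot k_0=-n$ there is an instability zone of width $A/n$. We show that the infinitely many other modes do not destroy it.

\paragraph{Green's functions.} Theorem \ref{T3} is a completeness theorem for a Floquet operator which is not self-adjoint. We use a multiscale analysis based on Cartan's estimate, in the manner of \cite{BGS,Bo}; see \cite{Liu} for non-self-adjoint matrices. We combine it with left inverses as in \cite{BB} and exponential weights as in \cite{CT}. The method needs a sublinear bound on the number of singular sites, whereas the obvious bound here is linear. The main new point is Lemma \ref{count}. It gets the missing power by divided differences, an idea from the counting of lattice points on curves \cite{BP}. We then remove double resonances, following the strategy of \cite{BG}, and assemble the Floquet solutions into $\cT$.

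\section{Functional settings}
We write $\la k,h\ra:=1+|k|+|h|$ and $\la h\ra:=1+|h|$. For a matrix entry $(a,b)$, the letter $h$ always denotes $|a|-|b|$. By Sturm--Liouville theory,
\[
\lambda_a=a+O(1/|a|),\qquad |\lambda_a-\lambda_b|\ge c|a-b|,\qquad \psi_j=\sqrt{2/\pi}\,\sin jx+O(1/j).
\]

\begin{lem}
If $s$ is a nonnegative integer and $S\ge2s+2$, then
\begin{equation}\label{W}
|\widehat W_{ab}(k)|\le C_s\|V\|_{\rho,S}\frac{e^{-\rho|k|}\la k,h\ra^{-s}}{\max(|a|,|b|)} .
\end{equation}
\end{lem}
\begin{proof}
The $n$-fold commutator of $B^2$ with a function $v(x)$ is a differential operator of order $n$, with coefficients bounded by $C\|v\|_{C^{2n}}$. Hence $|\lambda_j^2-\lambda_l^2|^n|\la v\psi_l,\psi_j\ra|\le C\|v\|_{C^{2n}}l^n$, and so $|\la v\psi_l,\psi_j\ra|\le C\|v\|_{C^{2n}}\la j-l\ra^{-n}$. Take $n=s+1$ and use $\max(j,l)\le\la j-l\ra\sqrt{jl}$.
\end{proof}

Given $J\ge1$, put $w_a:=\max(1,|a|/J)$ and
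\[
\|P\|_s:=\sum_{k,h}e^{\rho|k|}\la k,h\ra^s\sup_{|a|-|b|=h}w_a|\widehat P_{ab}(k)| .
\]
Since $w_a\geq1$, Young's inequality gives
\begin{equation}\label{tame}
\|PP'\|_s\le C_s(\|P\|_s\|P'\|_0+\|P\|_0\|P'\|_s),\qquad
\sup_{|\Im\theta|\le\rho}\|P(\theta)\|_{\mathcal L(\ell^2_r)}\le C_s\|P\|_s\quad(0\le r\le s).
\end{equation}
If $P$ depends on $\omega$, we let $\|P\|_s^\kappa$ be the supremum of $\|P\|_s$ plus $\kappa$ times its Lipschitz seminorm. This norm also satisfies \eqref{tame}.

Let $\sigma_3:=\diag(\sgn a)$. We call $P$ \emph{Hamiltonian} if, for real $\theta$, $\sigma_3P$ is self-adjoint and $P_{-a,-b}=-\overline{P_{ab}}$. This class contains $\Lambda$ and $W$, and it is closed under $\im[\cdot,\cdot]$.

Write $P=P^{\le N}+P^{>N}$ according to the size of $\la k,h\ra$, and let $\mathcal D=-\im\omega\cdot\partial_\theta+\diag(\mu_a)$. Commutation with $\mathcal D$ multiplies $\widehat X_{ab}(k)$ by the \emph{divisor} $\omega\cdot k+\mu_a-\mu_b$. If $[\mathcal D,X]+P^{\le N}=Z$, then the change $z=e^{X(\omega t)}z'$ replaces $P$ by $Z+P^+$, where
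\begin{equation}\label{lie}
P^+=P^{>N}+\sum_{i\ge1}\frac1{i!}\ad^i\Big(P+\frac{Z-P^{\le N}}{i+1}\Big),\qquad \ad:=[\,\cdot\,,X].
\end{equation}

\section{The truncated Magnus normal form}
Define the \emph{effective speed} of the driving by
\[
J(\omega):=\inf_{k\ne0}|k|^{\nu+1}(1+|\omega\cdot k|).
\]

\begin{lem}\label{magnus}
Fix $s\geq0$ and let $S$ be large in terms of $s,\nu$. Assume {\rm({\bf V1}), ({\bf V2})}, $\max(1,\|V\|_{\rho,S})\le A\le J$ and $0<\kappa\le1$. Put $\eta:=A/J$. On the set $\{J(\omega)\ge J\}$, a change $z=e^{X_*}z'$ replaces $W$ by a Hamiltonian $P_0$, with
\[
\|X_*\|_s^\kappa+\|P_0\|_s^\kappa\le C\eta,\qquad \|\widehat P_0(0)\|^\kappa_s\le C\eta^2 .
\]
The entries of $P_0$ and $W$ with $\max(|a|,|b|)>J$ coincide.
\end{lem}
\begin{proof}
Let $W'$ be the part of $W$ with $|a|,|b|\le J$ and $0<|k|^{\nu+1}\le J/2$. For these $k$ we have $|\omega\cdot k|\ge\frac12J|k|^{-\nu-1}\ge1$. Put $\widehat X_*(k):=-\widehat W'(k)/(\omega\cdot k)$, so that $\im X_*$ is Hamiltonian.

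The entries of $W,W',X_*$ have the form $\sgn(a)$ times a function of $(|a|,|b|)$. Therefore the product of any two of these matrices vanishes. Thus $e^{X_*}=\one+X_*$ and
\[
P_0=W-W'+[\Lambda,X_*]-X_*\Lambda X_* .
\]
By \eqref{W}, the matrices $X_*$, $\Lambda X_*$ and $X_*\Lambda$ have norm $O(\eta)$. On the nonzero entries of $W-W'$ we have $w_a/\max(|a|,|b|)\le2|k|^{\nu+1}/J$, so this matrix is $O(\eta)$ as well. Only $X_*\Lambda X_*$ contributes to the average.
\end{proof}

\section{The KAM reducibility transformation}
Let $\cC\subset\R^\nu$ be a unit cube. Put $J:=\inf_\cC J(\omega)$ and $\eta:=A/J$.

\begin{prop}\label{kam}
If $0<\kappa\le1$ and $\eta/\kappa$ is small enough, then \eqref{sys} is conjugate to a real diagonal system for $\omega\in\cC$ outside a set of measure $C\kappa$. Moreover $\|\cT^{\pm1}-\one\|_{r+1}\le C\eta/\kappa$ and $\|\diag(\mu_a-\lambda_a)\|_0^\kappa\le C\eta^2/\kappa$.
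\end{prop}
\begin{proof}
\textbf{Step I) Iteration.} Put
\[
\tau_0=3\nu+5,\qquad \ta=2\tau_0+2,\qquad s=r+1,\qquad s'=s+3\ta,\qquad N_n=4^{(3/2)^n}\ge4^n .
\]
Start from $\Omega_0=\cC$, $\mu^0_a=\lambda_a$ and the matrix $P_0$ of Lemma \ref{magnus}. Given $\diag(\mu_a^n)+P_n$ on $\Omega_n$, let $\Omega_{n+1}$ be the set of $\omega\in\Omega_n$ such that
\begin{equation}\label{mel}
|\omega\cdot k+\mu^n_a-\mu^n_b|\ge t_{k,h}:=\kappa2^{-n}\la k,h\ra^{-\tau_0}\qquad\text{for all }k\ne0\text{ and all }a,b.
\end{equation}
Let $Z_n$ be the diagonal of $\widehat P_n(0)$. Obtain $X_n$ by dividing the entries of $Z_n-P_n^{\le N_n}$ with $(k,a)\neq(0,b)$ by their divisors. Add $Z_n$ to the diagonal part and define $P_{n+1}$ by \eqref{lie}. The matrices $\im X_n$ and $P_{n+1}$ are Hamiltonian, so the $\mu^n_a$ remain real and odd in $a$.

Set $e_n=\kappa^{-1}\|P_n\|^\kappa_s$ and $e_n'=\kappa^{-1}\|P_n\|_{s'}^\kappa$, so that $e'_0\le\varepsilon:=C\eta/\kappa$. We claim that
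\begin{equation}\label{ind}
e_n\le4^{2\ta}\varepsilon N_n^{-2\ta},\qquad e'_n\le2\varepsilon .
\end{equation}
Suppose this holds up to $n$. Then $\|\diag(\mu_a^n-\lambda_a)\|_0^\kappa\le C\eta$. Hence the $\mu_a^n$ are $\frac14$-Lipschitz, and the divisors with $k=0$, $a\ne b$ are bounded away from zero. Together with \eqref{mel}, this gives $\|X_n\|^\kappa_s\le CN_n^\ta e_n$ and $\|X_n\|^\kappa_{s'}\le CN_n^\ta e'_n$. By \eqref{tame} and \eqref{lie},
\[
e_{n+1}\le N_n^{-3\ta}e_n'+CN_n^\ta e_n^2,\qquad e'_{n+1}\le e_n'(1+CN_n^\ta e_n).
\]
Since $N_n^{3\ta}=N_{n+1}^{2\ta}$, the claim follows for small $\varepsilon$.

Thus $\cT=e^{X_*}e^{X_0}e^{X_1}\cdots$ converges on $\bigcap\Omega_n$, with the stated bound. The term $P_n^{>N_n}$ does not contribute to $Z_{n+1}$, so $\|Z_{n+1}\|_0^\kappa\le C\kappa N_n^\ta e_n^2$. Also $\|Z_0\|_0^\kappa\le C\eta^2$. Summing over $n$ gives the bound on the eigenvalues.

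\textbf{Step II) Measure.} Fix $n$, $k\ne0$ and $h$, and write $t=t_{k,h}$. For each pair $(a,b)$, inequality \eqref{mel} fails on a set of measure at most $Ct$, as one sees by moving $\omega$ in the direction of $k$. This set is empty unless $|\omega\cdot k+a-b|\le C$ somewhere in $\cC$.

If $ab<0$, the pair is determined by $h$ and $a-b$. There are at most $C|k|$ relevant pairs, and they contribute $C|k|t$.

If $ab>0$, then $a-b=\pm h$. A relevant pair exists only if $J\le C\la k,h\ra^{\nu+2}$, and then $A\le\kappa J\le C\kappa\la k,h\ra^{\nu+2}$. We also have $|\mu^n_a-a|\le CA/|a|$. So, for $D\geq1$, the pairs with $|a|,|b|\ge D$ only remove points where $|\omega\cdot k\pm h|\le t+CA/D$. There are at most $CD$ other pairs. With $D=\sqrt{A/t}$ the total is at most
\[
C\sqrt{At}\le C\kappa2^{-n/2}\la k,h\ra^{-\nu-3/2}.
\]
The sum of both contributions over $n,k,h$ is $O(\kappa)$.
\end{proof}

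\begin{proof}[Proof of Theorem \ref{T1}]
Cover $R_M$ by the lattice cubes that meet it. Suppose that a cube has $J<t$. Then there is $k$ with $0<|k|^{\nu+1}\le t$ such that $|\omega\cdot k|\le Ct|k|^{-\nu}$ on the whole cube. Summing the volumes of these slabs, we find at most $CtM^{\nu-1}$ such cubes.

Discard the cubes with $J<\gamma M$, at a cost $C\gamma M^\nu$. In each of the others apply Proposition \ref{kam} with $\kappa=\gamma M/J$. Then $\eta/\kappa=A/(\gamma M)$ and $\eta/w_j=A/\max(J,j)$, which gives \eqref{bounds}. Remove also the points within $\kappa$ of the boundary of the cube. As $|\mu_a-\lambda_a|\le\kappa$, this makes $\mu_a$ globally Lipschitz.

Each dyadic range $t\le J<2t$ costs $C\gamma M^\nu$, and so does the whole range $J\ge M$. There are $O(\log\frac1\gamma)$ dyadic ranges between $\gamma M$ and $M$. If $\nu=1$, every cube has $J\ge M$.
\end{proof}

\begin{rem}\label{per}
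Theorem \ref{T1} also holds on the circle, with a block diagonal limit as in \cite{F}, if $-\partial_{xx}+q>0$ there. No parity is needed. Let $j=1$ label the three lowest eigenfunctions and $j\ge2$ the subsequent pairs, and read all entries as blocks with the Hilbert--Schmidt norm. Then $\mu^n_a$ is a Hermitian matrix, and the divisor is the Hermitian map $X\mapsto(\omega\cdot k)X+\mu^n_aX-X\mu^n_b$. Impose \eqref{mel} on its eigenvalues, of which there are at most nine. Ordered eigenvalues of Hermitian matrices are Lipschitz, so the estimates are unchanged.
\end{rem}

\section{Parametric resonance}
\begin{proof}[Proof of Theorem \ref{T2}]
Constants may depend on $V_0$. Choose $k_0\ne0$ and $h_0\ge0$ such that
\[
v:=\frac1\pi\int_0^\pi\widehat V_0(k_0,x)\cos(h_0x)\,dx\ne0 .
\]
The integer vectors parallel to $k_0$ are the $tk_0$ with $t\in\Z/p_0$, for some integer $p_0\geq1$. We shall fix a small $c_0$, then a large $N$, then a large $C_0$. Constants that depend on $N$ carry it as a subscript.

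\textbf{Step I) The frequencies.} Consider the integers $n=2j+h_0$ with $C_0A\le n\le M/2$ if $\nu\ge2$, and with $\frac54M\le n/|k_0|\le\frac74M$ if $\nu=1$. Put $g:=A/n$, so that $1/n\le g\le 1/C_0$. The asymptotics of $\psi_j$ give
\begin{equation}\label{entry}
\widehat W_{j+h_0,-j}(k_0)=g\,(v+o(1))\qquad(j\to\infty).
\end{equation}
Let $U_n$ be the set of $\omega\in R_M$ such that
\[
|\omega\cdot k_0+\lambda_{j+h_0}+\lambda_j|\le|v|g/2,\qquad J(\omega)\ge c_0n,\qquad
\dist(\omega\cdot k,\Z)\ge c_N\ \text{ if }|k|\le N,\ k\nparallel k_0 .
\]
The first condition gives $\omega\cdot k_0=-n+O(g)$, so the $U_n$ are disjoint. If $c_0<1/(4p_0)$, it also takes care of the vectors $k\parallel k_0$ in the second condition.

Any other $k$ has a component of length at least $1/|k_0|$ orthogonal to $k_0$. Hence, in each of these slices $\{\omega\cdot k_0=\text{const}\}$ of $R_M$, the last two conditions remove a proportion at most $Cc_0\sum|k|^{-\nu-1}+C_Nc_N$. We make this less than $\frac12$. Then $U_n$ has relative measure at least $cA/(nM)$, and the sum over $n$ is at least $c\,\Phi_\nu(A/M)$.

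\textbf{Step II) The resonant normal form.} Let $\omega\in U_n$. Lemma \ref{magnus} with $J=c_0n$ gives $\|P_0\|_1\le Cg$. Among the triples $(k,a,b)$ with $\la k,h\ra\le N$, call \emph{resonant} those with $k=tk_0\neq0$ and $a-b=tn$.

All the other triples, except the $(0,a,a)$, have divisor bounded below in terms of $N$. This is clear if $k=0$. If $k\ne0$ and the divisor has modulus at most $1$, then $J(\omega)\ge c_0n$ forces $ab<0$ and $|a|,|b|\ge n/C_N$. The divisor is then $\omega\cdot k+a-b+O_N(g)$. Its modulus is at least $c_N/2$ if $k\nparallel k_0$, and at least $1/(2p_0)$ otherwise.

One step \eqref{lie} therefore leads to $\Lambda+Z+P'$, where $Z$ is the resonant part of $P_0$ and $\|P'\|_0\le Cg/N+C_Ng^2$.

A resonant triple has $a,-b=tn/2+O(N)$. So $a$ determines $t$ and $b$, and the corresponding entry $w$ of $P_0$ is that of $W$. Thus $Z$ couples finitely many disjoint pairs of modes. Multiplying each coordinate by a suitable factor $e^{\im\vartheta_at}$, $\vartheta_a\in\R$, we arrive at
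\begin{equation}\label{red}
\dot y=(\mathsf A+\mathsf R(t))y,\qquad \sup_t\|\mathsf R(t)\|\le Cg/N+C_Ng^2 .
\end{equation}
Here $\mathsf A$ is the direct sum of zero and of blocks $-\im\left(\begin{smallmatrix}d/2&w\\-\bar w&-d/2\end{smallmatrix}\right)$, where $d$ is the divisor of the pair. The eigenvalues of a block are $\pm\sqrt{|w|^2-d^2/4}$. Each $(k,h)$ corresponds to at most one resonant triple, so $\sum|w|\le Cg$.

\textbf{Step III) Instability.} By \eqref{entry}, $\mathsf A$ has an eigenvalue larger than $|v|g/2$. Let $y_*$ be an eigenvector for it. At most $C$ eigenvalues have real part above $|v|g/16$. So some $\chi\in[|v|g/8,|v|g/4]$ is at distance at least $cg$ from all the real parts. The triangular form of a block has off-diagonal entry at most $2|w|$. Hence $\|(\mathsf A-\zeta)^{-1}\|\le C/g$ for $\Re\zeta=\chi$, with $C$ independent of $N$.

By Plancherel's theorem and \eqref{red}, we can fix $N$ and $C_0$ so that $\mathsf L:=\partial_t-\mathsf A+\chi-\mathsf R$ is invertible on $L^2(\R;\ell^2_0)$ and $\|\mathsf L^{-1}\|\sup\|\mathsf R\|<1$. Put $y_0=e^{(\mathsf A-\chi)t}y_*\in L^2(\R_-)$ and $y_1=\mathsf L^{-1}(\one_{t<0}\mathsf Ry_0)$. On $\R_-$, the function $y_0+y_1$ is a nonzero, square integrable solution of $\mathsf Ly=0$. As $\mathsf L$ is injective, its continuation as a solution is not in $L^2(\R_+)$. Multiplying by $e^{\chi t}$ gives a solution of \eqref{red} with growth rate at least $\chi$.
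\end{proof}

\begin{rem}\label{Topt}
Let $V=AV_0$ in Theorem \ref{T1}, with $\gamma M$ large. The conjugacy equation reads
\[
(\omega\cdot k+\lambda_a-\mu_b)\widehat\cT_{ab}(k)+\widehat{(W\cT)}_{ab}(k)=0 .
\]
Choose $k=\pm k_0$, $a=j+h_0$ and $b=-j$ so that the divisor has modulus at most $3$. Then $c\gamma M\le j\le CM$. By \eqref{entry} and \eqref{W}, $cA/j\le(3+CA/j)\sup\|\cT-\one\|$. Hence $\sup\|\cT-\one\|\ge cA/M$.
\end{rem}

\section{Green's function estimates}
From now on $V$ is as in Theorem \ref{T3}, so \eqref{W} holds for all $s$. If $\nu=1$ we take $\tau=2$. For $0<\gamma\le1$, let $DC_\gamma$ be the set of $\omega$ with $\dist(\omega\cdot k,\Z)\ge\gamma|k|^{-\tau}$ for all $k\ne0$. We fix
\begin{gather*}
m=4\tau+8,\qquad m'=3\tau+6,\qquad \tau_1=(\tau+3)(m+m'+1),\\
\sigma=\frac1{2m(m+1)},\qquad \beta=1-\frac\sigma4,\qquad \epsilon=\frac\sigma{20\nu}.
\end{gather*}

The Floquet operator $K=-\im\omega\cdot\partial_\theta+\Lambda+W$ acts on $L^2(\T^\nu;\ell_0^2)$, that is, on sequences indexed by the \emph{sites} $(k,a)$. We write $K=D+W$, where $D$ is diagonal with entries $d_{k,a}=\omega\cdot k+\lambda_a$.

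Let $Q_N=[-N,N]^\nu\cap\Z^\nu$. A \emph{box} is a product of integer intervals. It has \emph{size} $N$ if it lies in a translate of $Q_N$. We denote by $K_Q$ the restriction of $K$ to the sites with $k\in Q$, by $\Sigma_Q$ its spectrum, and by $G_Q(z)=(K_Q-z)^{-1}$ its resolvent. The resolvent is compact, and its blocks $G_Q(z;k,k')$ act on $\ell^2_0$. Note that $\Sigma_{Q+k}=\Sigma_Q+\omega\cdot k$. Put
\[
\cE_N:=\{\Re E:\ E\in\Sigma_Q,\ Q\subset Q_N\text{ a box}\}.
\]
We say that $\mathbf G(N,d,\Gamma,\varrho)$ holds if, for all boxes $Q$ of size $N$ and all $z\in\CC$,
\[
\dist(z,\Sigma_Q)\ge d\quad\Longrightarrow\quad\|G_Q(z;k,k')\|\le\Gamma e^{-\varrho|k-k'|}.
\]
The aim of this section is the following statement, which has no exceptional set.

\begin{prop}\label{green}
Let either $\nu=1$ and $\omega\in DC_\gamma$ for some $\gamma$, or $\nu\geq2$, $M\ge M_*$ and $\omega\in R_M$ satisfy \eqref{fast}, \eqref{dio}. Then $\mathbf G(L,e^{-L^\epsilon},e^{L^\beta},\rho/2)$ holds for all large $L$.
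\end{prop}

\subsection{Preliminary lemmas}
For $\xi\in\R^\nu$ with $|\xi|\le\rho$, a superscript $\xi$ denotes conjugation by $e^{\xi\cdot k}$. This does not change $\Sigma_Q$. A bound $\|G_Q^\xi(z)\|\le\Gamma$ for all $|\xi|\le\varrho$ gives the decay required in $\mathbf G$.

By \eqref{W} there is $Y\ge1$ such that
\begin{equation}\label{rel}
\|W^\xi u\|\le\tfrac Y2\big\||a|^{-1}u\big\| ,
\end{equation}
and this remains true if any set of entries of $W$ is deleted. A Neumann series gives, also for complex $\omega$,
\begin{equation}\label{neu}
\inf_{k\in Q,\,a}|a||d_{k,a}-z|\ge Y\quad\Longrightarrow\quad\|(D-z)G^\xi_Q(z)\|\le2 .
\end{equation}
Hence every eigenvalue lies within $Y/|a|$ of some $d_{k,a}$. Also $\|G_Q(x+2\im Y)\|^2_{HS}\le C|Q|$ for real $x$. By \eqref{facts}, a vertical strip of unit width contains at most $C|Q|$ eigenvalues of $K_Q$. So a unit interval contains at most $CN^{3\nu}$ points of $\cE_N$.

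The next lemma is a form of Cartan's estimate. It is proved in the Appendix. We write $s_i$ for singular values.

\begin{lem}\label{cartan}
Let $H$ be an operator on sequences with compact resolvent $G$, and let $z_0,E\notin\spec H$. Suppose that $0<\delta\le1$ and that $\|(H-z_0)u\|\ge(1+\delta)|E-z_0|\|u\|$ whenever $u$ vanishes at $n$ given sites. Then
\[
\|G(E)\|\le\|G(z_0)\|\Big(2+\frac{|E-z_0|}{\dist(E,\spec H)}\Big)^{Ct/\delta^2},\qquad
t:=1+\sum_{i\le n}\log\big(2+|E-z_0|\,s_i(G(z_0))\big).
\]
\end{lem}

\begin{lem}[Paving]\label{pave}
Let $N$ be large, $Q$ a box, $\cS\subset Q$ and $Q(k):=Q\cap(k+Q_N)$. Assume $\|G_{Q(k)}(z;k,k')\|\le\Gamma e^{-\varrho|k-k'|}$ for $k\in Q\setminus\cS$, where $1\le\Gamma\le e^{N^\beta}$ and $\varrho\le\rho$. If $|\xi|\le\varrho-N^{(\beta-1)/2}$, then
\[
u=(\one-\cR)^{-1}\big(\cG(K_Q^\xi-z)u+\one_\cS u\big),\qquad\|\cG\|\le CN^\nu\Gamma,\quad\|\cR\|\le\tfrac12 .
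\]
The operators $\cG,\cR$ depend holomorphically on $z$.
\end{lem}
\begin{proof}
Let $f=(K_Q^\xi-z)u$. For $k\notin\cS$, $u(k)$ is the $k$-th component of $G^\xi_{Q(k)}(z)\one_{Q(k)}(f-W^\xi\one_{Q\setminus Q(k)}u)$. The two terms define the $k$-th rows of $\cG$ and $\cR$. The rows with $k\in\cS$ are zero. The block $\cR(k,k')$ vanishes for $|k-k'|\le N$, and otherwise has norm at most $CN^\nu\Gamma e^{-(\varrho-|\xi|)|k-k'|}$. The bounds follow because $(\beta+1)/2>\beta$.
\end{proof}

\begin{lem}[Large eigenvalues]\label{high}
Let $\omega\in DC_\gamma$ with $|\omega|\le M'$, $M'\ge1$, and let $Q\subset Q_N$. Put $g=\gamma(2\nu N)^{-\tau}$ and $R=C(M'N)^2/g$, with $C$ large. For $k\in Q$ and $|a|\ge R$, the strip $|\Re z-\omega\cdot k-a|\le g/2$ contains exactly one eigenvalue $E_{Q,k,a}$ of $K_Q$, and it is simple. Every eigenvalue of modulus at least $2R$ is of this form. Moreover:
\begin{itemize}
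\item[(i)] $E_{Q,k,a}-\omega\cdot k-a$ is $O(1/|a|)$ and is $1$-Lipschitz on this set of $\omega$. The Riesz projection is within $C/(g|a|)$ of the projection onto the site $(k,a)$.
\item[(ii)] For each $P\ge1$ there is $f(a)=\sum_{i=1}^Pf_ia^{-i}$, with coefficients depending on $\omega,Q,k$ and $|f_i|\le C_PR^i$, such that for $|a|\ge C_PR^2$
\[
|E_{Q,k,a}-\omega\cdot k-a-f(a)|\le C_P|a|^{(1-P)/2}.
\]
\end{itemize}
\end{lem}
\begin{proof}
Let $z$ be in the strip, with $|z-\omega\cdot k-a|\ge g/4$. Then $|d_{k',a'}-z|$ is at least $g/8$ if $|a'|\ge|a|/4$, and at least $|a|/2$ otherwise. Hence $\|W(D-z)^{-1}\|\le C/(g|a|)$. Integrating over the circle of radius $g/4$ gives the bound on the projection, which therefore has rank one. The location of the eigenvalues follows from \eqref{neu}.

All this persists for complex $\omega'$ with $|\omega'-\omega|\le g/(100\nu N)$. Cauchy's estimate for nearby frequencies, and the bound $O(1/|a|)$ for distant ones, give the Lipschitz constant $CN/(g|a|)\le1$. Part (ii) is a WKB expansion and is proved in the Appendix.
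\end{proof}

\subsection{Counting the singular sites}
\begin{lem}\label{count}
Let $L$ be large, $\omega\in DC_\gamma$, and $|\omega|,\gamma^{-1},N\le L^\epsilon$. For every $x\in\R$,
\[
\#\{k\in Q_L:\ \dist(x-\omega\cdot k,\cE_N)\le L^{-\tau_1}\}\le L^{1-\sigma/2}.
\]
\end{lem}
\begin{proof}
By the Diophantine condition, each point of $\cE_N$ accounts for at most one $k$. The points of modulus at most $3L^{1/2}$ contribute $CN^{3\nu}L^{1/2}$. To the others we apply Lemma \ref{high}, with $R\le L^{1/20}$ and $P=4\tau_1+2$.

There are at most $CN^{3\nu}$ choices of a box $Q$ and of $k'\in Q$. For each of them, the relevant $a$ lie in an interval of length $L^{1+\sigma}$, which meets $O(\log L)$ dyadic ranges. The two signs of $a$ are treated alike. Taking real parts and shifting $x$, it is enough to prove the following claim.

\emph{Let $f(t)=\sum_{i=1}^Pf_it^{-i}$ be real, with $|f_i|\le L^{i/10}$, and let $T\ge L^{1/2}$. Let $\mathcal A\subset[T,2T]$ be a set of integers of diameter at most $L^{1+\sigma}$. Suppose that for each $a\in\mathcal A$ there is $k_a\in Q_L$ with}
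\begin{equation}\label{near}
|\omega\cdot k_a+a+f(a)-x|\le2L^{-\tau_1}.
\end{equation}
\emph{Then $\#\mathcal A\le L^{1-\sigma}$.}

Suppose not. Subtracting two of the relations \eqref{near} and using $\omega\in DC_\gamma$, we get
\begin{equation}\label{fbig}
\sup_{[T,2T]}|f|\ge L^{-\tau-1}.
\end{equation}
In particular $T\le L^{\tau+2}$.

Split $\mathcal A$ into consecutive groups of $m+1$ elements. At least half of the groups have diameter at most $CL^{2\sigma}$. For such a group $a_0<\dots<a_m$, put
\[
H=\prod_{i<l}(a_l-a_i)\le CL^{1/2},\qquad c_i=H\prod_{l\ne i}(a_i-a_l)^{-1}\in\Z .
\]
By the mean value theorem for divided differences, $\sum c_i=\sum c_ia_i=0$ and $\sum c_if(a_i)=Hf^{(m)}(t_*)/m!$ for some $t_*\in[a_0,a_m]$. With $k_*=\sum c_ik_{a_i}$, \eqref{near} gives
\[
|\omega\cdot k_*+Hf^{(m)}(t_*)/m!|\le CHL^{-\tau_1}.
\]
Now $|k_*|\le L^2$ and $|f^{(m)}(t_*)|\le L^{-m/2}$, so $|\omega\cdot k_*|\le L^{-2\tau-2}$. This forces $k_*=0$. Therefore $|f^{(m)}(t_*)|\le CL^{-\tau_1}$.

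Define a polynomial $F$ by $F(T/t)=t^mf^{(m)}(t)$. Its $i$-th coefficient is a nonzero constant times $f_iT^{-i}=O(L^{-2i/5})$. Hence $|F^{(m')}|\le CL^{-2m'/5}\le CL^{-\tau-2}$ on $[0,1]$. Using $m'$ different groups, we find $m'$ points of $[0,1]$, separated by at least $1/(4T)$, at which $|F|\le CT^mL^{-\tau_1}$. Lagrange interpolation with remainder gives
\[
\sup_{[0,1]}|F|\le CT^{m+m'}L^{-\tau_1}+CL^{-\tau-2}\le CL^{-\tau-2}.
\]
The degree of $F$ is bounded by the fixed number $P$, so its coefficients obey the same bound. Then $|f|\le CL^{-\tau-2}$ on $[T,2T]$, contradicting \eqref{fbig}.
\end{proof}

\subsection{The multiscale induction}
\begin{lem}[General step]\label{step}
Let $\omega\in DC_\gamma$, let $N\le N'\le L^\epsilon$ with $N$ large, and let $|\omega|,\gamma^{-1}\le L^\epsilon$. Assume $\mathbf G(N,d,\Gamma,\varrho)$ and $\mathbf G(N',d',\Gamma',\varrho)$, where $\rho/2\le\varrho\le\rho$ and
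\[
1\le\Gamma\le e^{N^\beta},\qquad1\le\Gamma'\le e^{N'^\beta},\qquad d\le L^{-\tau_1},\qquad d'\le L^{-2\nu}/\Gamma .
\]
Then $\mathbf G(L,e^{-L^\epsilon},e^{L^\beta},\varrho-N^{(\beta-1)/2})$ holds.
\end{lem}
\begin{proof}
Let $Q\subset Q_L$, $\dist(E,\Sigma_Q)\ge e^{-L^\epsilon}$ and $|\xi|\le\varrho-N^{(\beta-1)/2}$. Pave at scale $N$, with $\cS=\{k:\dist(E,\Sigma_{Q(k)})<d\}$. By Lemma \ref{count}, $\#\cS\le L^{1-\sigma/2}$.

There are $n\le CL^{1-\sigma/2}$ sites with $k\in\cS$ and $|d_{k,a}-E|\le2Y$. If $u$ vanishes at them, then $\|\one_\cS u\|\le\|(K^\xi_Q-E)u\|+\frac14\|u\|$. Lemma \ref{pave} then gives
\[
\|(K_Q^\xi-E)u\|\ge\kappa\|u\|,\qquad\kappa:=(CN^\nu\Gamma)^{-1}.
\]

Next consider the paving at scale $N'$. Its boxes have altogether at most $C(LN')^\nu$ eigenvalues within distance $1$ of $E$, and $(LN')^\nu d'\ll\kappa$. So some $z_0$ with $|z_0-E|\le\kappa/4$ is at distance at least $d'$ from all their eigenvalues. Lemma \ref{pave}, with empty $\cS$, gives $\|G^\xi_Q(z_0)\|\le CN'^\nu\Gamma'$.

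Apply Lemma \ref{cartan} with $\delta=1$ and $t\le CnN'^\beta$. We obtain $\log\|G_Q^\xi(E)\|\le CL^{1-\sigma/2+2\epsilon}\le L^\beta$.
\end{proof}

\begin{lem}[Initial scale]\label{init}
Assume \eqref{fast} and let $N=\lfloor(\log M)^2/(2\nu)\rfloor$. For every $P\ge1$, the property $\mathbf G(N,M^{-P},M^{CP},\rho)$ holds if $M$ is large enough.
\end{lem}
\begin{proof}
Let $Q$ have size $N$, let $\dist(E,\Sigma_Q)\ge M^{-P}$ and $|\xi|\le\rho$. By \eqref{neu} we may assume $|\Im E|\le Y$. Put $\Delta=M^{1/p}/20$ and $x_k=|\Re E-\omega\cdot k|$ for $k\in Q$. By \eqref{fast}, an interval shorter than $20\Delta$ contains $x_k$ for at most two $k$.

Cut the half-line at the midpoint of each gap of length at least $4\Delta$ between consecutive $x_k$. Each piece contains $x_k$ for at most two $k$. Write $K_Q^\xi=H+W_c$, where $W_c$ consists of the entries for which $|a|$ and $|b|$ lie in different pieces.

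The operator $H$ is a direct sum over the pieces. In each piece at most $C$ sites have $|d_{k,a}-\Re E|\le9Y$, because such sites satisfy $||a|-x_k|\le C$. Apply Lemma \ref{cartan} to each piece, with $z_0=\Re E+2\im Y$ and $\delta=1$. This gives
\[
\|(H-z)^{-1}\|\le C\min(1,\dist(z,\spec H))^{-C}\qquad(|z-E|\le1).
\]
Moreover, $H$ has at most $CN^\nu$ eigenvalues within distance $1$ of $E$. So there is a circle around $E$, of radius less than $M^{-P}$, at distance at least $M^{-P-1}$ from $\spec H$. On this circle $\|(H-z)^{-1}\|\le M^{CP}$.

It remains to restore $W_c$. Let $\chi(a)=\min(\Delta,1+\min_k||a|-x_k|)$. Then $\chi(a)\le C(1+|d_{k,a}-z|)$ for all $k\in Q$, and $\chi(a)\le\la h\ra\chi(b)$. If $f=(H-z)u$, then \eqref{W} gives $\|\chi^{s+1}u\|\le C_s\|\chi^su\|+C\Delta^s\|f\|$. By induction, $\|\chi^su\|\le C_s(\|u\|+\Delta^{s-1}\|f\|)$. On the entries of $W_c$ we have $\la h\ra\chi(b)\ge\Delta$. Hence
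\[
\|W_cu\|\le C_s\Delta^{-s}\|\chi^su\|\le C_s(\Delta^{-s}M^{CP}+\Delta^{-1})\|f\|\le\tfrac12\|f\| ,
\]
if first $s$ and then $M$ are large. Thus $\|G_Q^\xi\|\le2M^{CP}$ on the circle. The maximum principle gives the same bound at $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{green} for $\nu\ge2$]
Take $\gamma=M^{-p}$ and $L_0=M^{(p+2)/\epsilon}$. We prove the property $\mathbf G(L,e^{-L^\epsilon},e^{L^\beta},\rho/2+1/\log L)$ for all $L\ge L_0$.

For $L\le L_0^{3/\epsilon^2}$, use Lemma \ref{step} with $N=N'$ as in Lemma \ref{init}. That lemma, applied with two sufficiently large values of $P$ independent of $M$, provides both hypotheses. The bounds on $\Gamma$ and $\Gamma'$ hold for large $M$ because $\beta>\frac12$.

For larger $L$, argue by induction, using Lemma \ref{step} with $N=\lfloor L^{\epsilon^2/2}\rfloor$ and $N'=\lfloor L^\epsilon\rfloor$. Here $e^{-N^\epsilon}\le L^{-\tau_1}$, $e^{-N'^\epsilon}\le L^{-2\nu}e^{-N^\beta}$ and $1/\log N'-N^{(\beta-1)/2}\ge1/\log L$, as required.
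\end{proof}

\begin{proof}[Proof of Proposition \ref{green} for $\nu=1$]
Constants may now depend on $\omega$. Let $Q$ have size $L$, let $\dist(E,\Sigma_Q)\ge e^{-L^\epsilon}$ and $|\xi|\le\rho$. Put $y=L^{-1/10}$. We treat $0\le\Im E\le Y$; the lower half-plane is handled in the same way.

Suppose first that $\Im E\ge y$, and let $z_0=\Re E+2\im Y$. There are at most $Cy^{-2}$ sites with $|a||d_{k,a}-z_0|\le2Y^2/y$. If $u$ vanishes at them, \eqref{rel} gives $\|(K^\xi_Q-z_0)u\|\ge(2Y-y/2)\|u\|$. Lemma \ref{cartan} with $\delta=y/(4Y)$ yields
\begin{equation}\label{up}
\log\|G_Q^\xi(E)\|\le Cy^{-4}L^\epsilon .
\end{equation}

If $\Im E<y$, choose $z_0$ with $\Im z_0=y$, $|z_0-E|\le2y$ and $\dist(z_0,\Sigma_Q)\ge L^{-2}$. Then \eqref{up} holds at $z_0$. There are at most $C/y$ sites with $|a||d_{k,a}-z_0|\le Y$. If $u$ vanishes at them, then $\|(K_Q^\xi-z_0)u\|\ge\frac12\|(D-z_0)u\|$. In particular $s_i(G^\xi_Q(z_0))\le2/y$ for $i>C/y$.

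The lower bound becomes $4y\|u\|$ if $u$ also vanishes where $|d_{k,a}-z_0|\le8y$. Among these sites, at most $C/y$ have $|a|\le1/y$. The others satisfy $\dist(\omega k-\Re z_0,\Z)\le Cy$, so their values of $k$ are $cy^{-1/2}$-separated. Lemma \ref{cartan} applies with $\delta=1$ and $t\le Cy^{-5}L^\epsilon+CLy^{1/2}$. It gives $\log\|G_Q^\xi(E)\|\le CL^{19/20+\epsilon}\le L^\beta$.
\end{proof}

\section{Reducibility for almost every frequency}
\subsection{Double resonances}
\begin{lem}\label{double}
There is an integer $\alpha\ge3$ such that, for almost every $\omega$ and all $N\geq N(\omega)$,
\begin{equation}\label{DR}
\dist(\cE_N,\cE_N+\omega\cdot k)\ge2e^{-N^{\epsilon/2}}\qquad\text{for }N^\alpha\le|k|\le N^{5\alpha^2}.
\end{equation}
\end{lem}
\begin{proof}
It suffices to work in $\Omega=DC_\gamma\cap\{|\omega|\le M'\}$, with $\gamma,M'$ fixed. The subset where \eqref{DR} fails for a given $k$ is relatively open. We show that the union of these subsets has measure $O(N^{-2})$; the Borel--Cantelli lemma then concludes.

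Points of $\cE_N$ of modulus at least $N^{5\alpha^2\tau+1}$ cannot violate \eqref{DR}, by Lemma \ref{high}(i) and the Diophantine condition. By Fubini's theorem we may let only one coordinate $s=\omega_i$ vary, and consider only the $k$ with $|k_i|\ge|k|/\sqrt\nu$. Put $X=N^{\tau+3}$. By Lemma \ref{high}(i), the remaining eigenvalues of modulus at least $X$ are given by polynomially many $CN$-Lipschitz functions of $s$.

Now consider the eigenvalues of modulus at most $X$. The exponents $C$ below depend only on $\nu,\tau$. For a box $Q\subset Q_N$ put
\[
\mathsf d(E,s)=\det\nolimits_2\big(\one-(E-\im X)G_Q(\im X)\big).
\]
By \eqref{neu} and \eqref{facts}, $\mathsf d$ is holomorphic and bounded by $\exp(N^C)$ for $|E-\im X|\le8X$, $|s|\le2M'$. It equals $1$ at $E=\im X$, and its zeros are the eigenvalues.

Let $\mathsf p(E,s)$ be its Taylor polynomial at $(\im X,0)$, of degree $n-1$ in each variable, plus $((E-\im X)/8X)^n$. On the half-size polydisc, $|\mathsf p-\mathsf d|\le C2^{-n}\exp(N^C)$. Each eigenvalue under consideration is the centre of a circle of radius at most $e^{-N}$ at distance at least $e^{-2N}$ from $\Sigma_Q$. On this circle $|\mathsf d|\ge\exp(-N^{C+2})$, by Lemma \ref{minmod}. Take $n=\lceil N^{C+3}\rceil$. By Rouch\'e's theorem, the eigenvalue is within $e^{-N}$ of a root of $\mathsf p(\cdot,s)$.

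The ordered real parts $g_1(s)\le\dots\le g_n(s)$ of these roots are continuous semialgebraic functions of $s\in\R$. So, for all but finitely many $x$, the real algebraic set $\{(y,s):\mathsf p(x+\im y,s)=0\}$ is finite. It then has at most $Cn^2$ points, since a real plane set defined by equations of degree at most $d$ has at most $d(2d-1)$ components \cite{Mi}. By Banach's indicatrix formula, each $g_l$, truncated at $\pm2X$, has total variation at most $CXn^2$.

A continuous function of total variation $v$ is $\Theta$-Lipschitz outside a set of measure $Cv/\Theta$. This is the weak type maximal inequality applied to its derivative. Take $\Theta=N^{\alpha-1}$, with $\alpha$ so large that the exceptional sets of all $g_l$ and all $Q$ have total measure at most $N^{-2}$.

Outside that set, all relevant points of $\cE_N$ are within $e^{-N}$ of polynomially many $\Theta$-Lipschitz functions. Since $|k_i|\ge2\Theta+1$, each pair of functions and each $k$ remove measure at most $Ce^{-N^{\epsilon/2}}$. The total is $O(N^{-2})$.
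\end{proof}

\subsection{Floquet solutions}
Fix $\omega$ for which the conclusions of Proposition \ref{green} and Lemma \ref{double} hold. Write $K_L,G_L$ for $K_{Q_L},G_{Q_L}$, extended by zero. Let $\mathbf e_a$ be the unit vector at the site $(0,a)$.

An \emph{$N$-window} is a union $I$ of at most $e^{\sqrt N}$ compact intervals such that:
\begin{itemize}
\item $I$ lies within $e^{-N^{\epsilon/2}}$ of $\cE_N$;
\item $\dist(\partial I,\cE_L)\ge e^{-L^\epsilon}$ for all $L\ge N$.
\end{itemize}
For large $N$ its components have length at most $1$. The forbidden endpoints have measure at most $e^{-N^\epsilon/2}$ in any unit interval. Hence any $e^{\sqrt N}$ points of $\cE_N$ are covered by an $N$-window lying within $e^{-N^{\epsilon/2}}$ of them. Let
\[
\Pi_L(I)=-\frac1{2\pi\im}\oint G_L(z)\,dz
\]
be the Riesz projection for the region $I+\im[-2Y,2Y]$.

\begin{lem}\label{persist}
There is $c_1>0$ with the following property. Let $N$ be large and $I$ an $N$-window. There are projections $\Pi_L$, $L\ge N$, supported in $Q_L$, such that $\Pi_L=\Pi_L(I)$ for $L\le N^{2\alpha}$ and
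\begin{equation}\label{col}
\|(\Pi_{L+1}-\Pi_L)\mathbf e_a\|\le e^{-c_1L}\qquad\text{for all }a\text{ and all }L\ge N .
\end{equation}
They converge in norm to a projection $\Pi$ with the same finite rank as $\Pi_{N^{2\alpha}}$. The range of $\Pi$ is $K$-invariant and consists of analytic functions of $\theta$.
\end{lem}
\begin{proof}
Proposition \ref{green} applies on the contour at all scales $L\ge N$. The resolvent identity
\[
(G_{L+1}-G_L)\one_{Q_{L/2}}=-G_{L+1}\one_{Q_{L+1}\setminus Q_L}WG_L\one_{Q_{L/2}}
\]
therefore gives $\|(\Pi_{L+1}(I)-\Pi_L(I))\one_{Q_{L/2}}\|\le e^{-cL}$.

Now let $N^{2\alpha}\le L\le N^{4\alpha^2}+1$. By \eqref{DR}, Lemma \ref{pave} applies to $Q_L$ for every $z$ in the region, with $\xi=0$ and $\cS=\{|k|<N^\alpha\}$. Thus $G_L=(\one-\cR)^{-1}(\cG+\one_\cS G_L)$. The first term is holomorphic and integrates to zero. On the contour, $\one_\cS G_L(\one-\one_{Q_{L/3}})$ is exponentially small in $L$. Hence so is $\Pi_L(I)(\one-\one_{Q_{L/3}})$. Combining the two estimates,
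\begin{equation}\label{cauchy}
\|\Pi_{L+1}(I)-\Pi_L(I)\|\le e^{-c_1L}\qquad(N^{2\alpha}\le L\le N^{4\alpha^2}).
\end{equation}
In particular the rank is constant in this range. The same proof gives \eqref{cauchy} for any $N^{2\alpha}$-window contained in $I$.

Put $N_i=N^{(2\alpha)^i}$ and $I_0=I$. Suppose that the $N_i$-window $I_i$ has been chosen. Let $I_{i+1}\subset I_i$ be an $N_{i+1}$-window covering the real parts of the eigenvalues of $K_{N_{i+1}}$ that fall in $I_i$. The projections $\Pi_L(I_{i+1})$ and $\Pi_L(I_i)$ agree at $L=N_{i+1}$. They are nested, and their ranks are constant for $N_{i+1}\le L\le N_{i+2}$, so they agree on this whole range.

We may therefore set $\Pi_L=\Pi_L(I_i)$ for $N_i\le L\le N_{i+2}$. Then \eqref{col} holds, and $\|\Pi_{L+1}-\Pi_L\|\le e^{-c_1L}$ for all $L\ge N_1$. This gives the convergence, and the exponential decay in $k$ of the range of $\Pi$.

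Inserting a factor $z$ in the integrals shows in the same way that $K_L\Pi_L$ converges to some $\Xi=\Pi\Xi$. Also $K\Pi_L-K_L\Pi_L=(\one-\one_{Q_L})W\Pi_L\to0$ strongly. Since $K$ is closed, $K\Pi=\Xi$, and the range is invariant.
\end{proof}

\begin{lem}[Completeness]\label{dense}
The analytic generalized eigenfunctions of $K$ span a dense subspace.
\end{lem}
\begin{proof}
Multiplication by $e^{\im k\cdot\theta}$ preserves this class, so it is enough to approximate a fixed $\mathbf e_a$. Choose $X\in[N^{\nu+2},N^{\nu+2}+1]$ so that $\pm X$ are at distance at least $cN^{-\nu}$ from all $d_{k,a'}$ with $k\in Q_N$. For large $N$, \eqref{neu} applies within $cN^{-\nu}/2$ of the boundary of the square $|\Re z|,|\Im z|\le X$.

Cover the real parts of the eigenvalues of $K_N$ in this square by an $N$-window $I\subset[-X,X]$. Since $G_N(z)+z^{-1}=z^{-1}G_N(z)K_N$, integration over the boundary of the square gives
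\[
\|\Pi_N(I)\mathbf e_a-\mathbf e_a\|\le C|a|(N^\nu+\log X)/X .
\]
This tends to zero. By \eqref{col}, $\Pi\mathbf e_a\to\mathbf e_a$ as $N\to\infty$.
\end{proof}

\begin{lem}[High modes]\label{modes}
There is $\rho_1>0$ such that, for all large $|a|$, $K$ has an eigenfunction $\phi_a$ with real eigenvalue $\mu_a=\lambda_a+O(1/|a|)$, and for every $r\geq0$
\begin{equation}\label{phi}
\sup_{|\Im\theta|\le\rho_1}\|\phi_a(\theta)-\mathbf e_a\|_{\ell^2_r}\le C_r|a|^{r-3/4}.
\end{equation}
\end{lem}
\begin{proof}
Take $N=\lceil4c_1^{-1}\log|a|\rceil$ and an $N$-window around $\Re E_{Q_N,0,a}$. By Lemma \ref{high}, $\|\Pi_N\mathbf e_a-\mathbf e_a\|\le CN^\tau/|a|$, and $\Pi_{N^{2\alpha}}$ has rank at most one. Put $\phi_a=\Pi\mathbf e_a$ and $\psi=\phi_a-\mathbf e_a$. For a small $\rho_1$ independent of $a$, \eqref{col} gives
\[
\sum_ke^{2\rho_1|k|}\|\widehat\psi(k)\|\le|a|^{-3/4}.
\]
So $\phi_a\ne0$ is an eigenfunction. The component $(0,a)$ of the eigenvalue equation and \eqref{W} give $\mu_a-\lambda_a=O(1/|a|)$. The eigenvalue is real because $\sigma_3K$ is symmetric and $\la\sigma_3\phi_a,\phi_a\ra\ne0$. Finally,
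\[
\Lambda\psi=(\mu_a+\im\omega\cdot\partial_\theta-W)\psi+(\mu_a-\lambda_a-W)\mathbf e_a .
\]
This identity raises $r$ by one, at the cost of a factor $C|a|$ and an arbitrarily small loss of width. Induction and interpolation give \eqref{phi}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Define $\cT_1(\theta)\mathbf e_a=\phi_a(\theta)$ for $|a|>a_0$. By \eqref{phi}, $\cT_1$ differs from the inclusion by a Hilbert--Schmidt operator on each $\ell^2_r$. We take $a_0$ so large that this operator has norm less than $\frac1{10}$ on $\ell^2_0$. Then
\[
\mathsf P(\theta):=\one-\cT_1(\cT_1^*\sigma_3\cT_1)^{-1}\cT_1^*\sigma_3
\]
is a real analytic projection of rank $2a_0$. Its kernel is the range of $\cT_1(\theta)$, and its range is the $\sigma_3$-orthogonal complement of the kernel.

Let $\mathcal U(t;\theta)$ be the propagator of \eqref{sys} with initial phase $\theta$, so that $(e^{-\im tK}v)(\theta+\omega t)=\mathcal U(t;\theta)v(\theta)$. It preserves the form $\la\sigma_3\cdot,\cdot\ra$ and maps $\phi_a(\theta)$ to $e^{-\im\mu_at}\phi_a(\theta+\omega t)$. Hence multiplication by $\mathsf P$ commutes with $e^{-\im tK}$, and so with $K$. By Lemma \ref{dense}, the analytic generalized eigenfunctions $v=\mathsf Pv$ span a dense subspace of $\mathsf PL^2$.

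Fix a set of representatives of $\CC/(\omega\cdot\Z^\nu)$. Let $\mathcal V$ be the span of those $v$ whose eigenvalue is in this set. It is $K$-invariant. We claim that evaluation at any $\theta_0$ is injective on $\mathcal V$. If $v\in\mathcal V$ and $v(\theta_0)=0$, then
\[
0=(e^{-\im tK}v)(\theta_0+\omega t)=\sum_{E,l}t^le^{-\im Et}v_{E,l}(\theta_0+\omega t),
\]
where the sum is finite and $v=\sum_Ev_{E,0}$. Suppose that some $v_{E,l}\neq0$. Keep the nonzero terms with lexicographically largest $(\Im E,l)$, and divide by $t^le^{t\Im E}$. The result is an almost periodic function which tends to zero as $t\to+\infty$, so it vanishes identically. But its frequencies $\omega\cdot k-\Re E$ are all distinct, which is a contradiction.

Thus $\dim\mathcal V\le2a_0$. By density, the values of $\mathcal V$ span the range of $\mathsf P(\theta)$ for almost every $\theta$, so $\dim\mathcal V=2a_0$. Extend $\cT_1$ to $\cT$ by sending the $\mathbf e_a$, $|a|\le a_0$, to a basis of $\mathcal V$. Then $\cT(\theta)$ is injective for every real $\theta$, and
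\[
(-\im\omega\cdot\partial_\theta+\Lambda+W)\cT=\cT\,\big(H_0\oplus\diag(\mu_a)\big),
\]
where $H_0$ is the matrix of $K|_{\mathcal V}$. This is the required conjugacy.

The identity $\Lambda v=Kv+\im\omega\cdot\partial_\theta v-Wv$ shows inductively that the elements of $\mathcal V$ are analytic with values in every $\ell^2_r$. Hence $\cT-\one$ is analytic and compact on $\ell^2_r$. By the Fredholm alternative, $\cT(\theta)$ is invertible there. \qed

\appendix
\section{Technical results}
We use the following classical inequalities \cite{GK}. If $F$ has finite rank and $T$ is Hilbert--Schmidt with eigenvalues $\zeta_i$, then
\begin{equation}\label{facts}
\begin{gathered}
|\det(\one-F)|\le\prod(1+s_i(F)),\qquad\|\det(\one-F)\,(\one-F)^{-1}\|\le\prod(1+s_i(F)),\\
\sum|\zeta_i|^2\le\|T\|_{HS}^2,\qquad|\det\nolimits_2(\one-T)|\le e^{\|T\|^2_{HS}/2}.
\end{gathered}
\end{equation}
The regularized determinant $\det_2(\one-T)$ is holomorphic in $T$. It vanishes exactly when $\one-T$ is not invertible.

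\subsection{Proof of Lemma \ref{cartan}}
\begin{lem}\label{minmod}
Let $0<\delta\le1$. Let $\phi$ be holomorphic and bounded by $e^t$ on $|w|\le1+\delta/2$, with $\phi(0)=1$ and no zeros in $|w-1|<d$. Then $\log|\phi(1)|\ge-Ct\delta^{-1}\log(2+1/d)$.
\end{lem}
\begin{proof}
By Jensen's formula there are at most $Ct/\delta$ zeros in the disc $|w|<1+\delta/4$. Divide $\phi$ by the corresponding Blaschke factors of this disc. Each has modulus at least $d/3$ at $w=1$. The quotient $\tilde\phi$ has no zeros in the disc, $|\tilde\phi|\le e^t$ and $|\tilde\phi(0)|\ge1$. Harnack's inequality gives $t-\log|\tilde\phi(1)|\le Ct/\delta$.
\end{proof}

Now put $T=(E-z_0)G(z_0)$, so that $G(E)=G(z_0)(\one-T)^{-1}$. By the min-max principle, $s_{n+1}(T)\le(1+\delta)^{-1}$. Truncating the singular value decomposition gives $T=F+T'$, with $F$ of rank at most $n$ and $\|T'\|\le(1+\delta)^{-1}$. For $|w|\le1+\delta/2$ we have $\|(\one-wT')^{-1}\|\le4/\delta$ and
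\[
\one-wT=(\one-F_w)(\one-wT'),\qquad F_w:=wF(\one-wT')^{-1},\qquad\prod(1+s_i(F_w))\le e^{Ct/\delta}.
\]
The function $\phi(w)=\det(\one-F_w)$ vanishes only when $z_0+w(E-z_0)\in\spec H$. Apply Lemma \ref{minmod} with $d=\dist(E,\spec H)/|E-z_0|$, and then \eqref{facts}. \qed

\subsection{Proof of Lemma \ref{high}(ii)}
Translating $Q$, we may assume that the eigenvalue is $E=E_{Q,0,a}$ and that $Q\subset Q_{2N}$. On the circle $|z-a|=g/4$ we have $\|(z-E)G_Q(z)\|\le C$. The maximum principle extends this bound to the disc. Hence
\begin{equation}\label{quasi}
|z-E|\,\|\Psi\|\le C\|(K_Q-z)\Psi\|\qquad\text{for }|z-a|\le g/4 .
\end{equation}
Below, $\omega\cdot k$ is a diagonal matrix on $\CC^Q$, $\mathsf z=z-\omega\cdot k$, and $V_Q(x)=(\widehat V(k-k',x))_{k,k'\in Q}$. Given a smooth odd $u:\T\to\CC^Q$, put $\Psi=(B^{1/2}u+\mathsf zB^{-1/2}u,\ B^{1/2}u-\mathsf zB^{-1/2}u)$. Then $\|\Psi\|\ge c\|u\|$ and
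\[
(K_Q-z)\Psi=(B^{-1/2}F,-B^{-1/2}F),\qquad F:=(B^2+V_Q-\mathsf z^2)u .
\]

Take $z=a+f$ and let $u$ be the odd part of $e^{\im ax}v$. Then $F$ is the odd part of
\[
2a\,e^{\im ax}\Big[(\mathcal L-f)v+\frac1{2a}\big(-\partial_{xx}+q+V_Q-(f-\omega\cdot k)^2\big)v\Big],\qquad\mathcal L:=-\im\partial_x+\omega\cdot k .
\]
The kernel of $\mathcal L$ is spanned by the constant unit vector $v_0$ supported at $k=0$. On its orthogonal complement, $\mathcal L^{-1}$ has norm at most $1/g$ in every $H^s(\T;\CC^Q)$.

Insert $v=v_0+\sum_{i=1}^Pv_ia^{-i}$, with $v_i\perp v_0$, and $f=\sum_{i=1}^Pf_ia^{-i}$. Cancel the powers $a^{-1},\dots,a^{-P}$ in the bracket. The $i$-th equation expresses $\mathcal Lv_i-f_iv_0$ in terms of earlier coefficients, so it determines $f_i$ and $v_i$. Since $(M'N)^2\le gR$, induction gives $|f_i|\le C_igR^i$ and $\|v_i\|_{H^s}\le C_{i,s}R^i$.

For $|a|\ge C_PR^2$ we get $|f|\le g/4$, $\|u\|\ge c$ and $\|F\|\le C_P|a|(R/|a|)^{P+1}\le C_P|a|^{(1-P)/2}$. The claim follows from \eqref{quasi}. \qed

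\begin{thebibliography}{ADHH}\small
\bibitem[ADHH]{ADHH} D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers. A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems. \emph{Comm. Math. Phys.} 354 (2017).
\bibitem[BBM]{BBM} P. Baldi, M. Berti, R. Montalto. KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation. \emph{Math. Ann.} 359 (2014).
\bibitem[BB]{BB} M. Berti, P. Bolle. Quasi-periodic solutions with Sobolev regularity of NLS on $\T^d$ with a multiplicative potential. \emph{J. Eur. Math. Soc.} 15 (2013).
\bibitem[BFPT]{BFPT} M. Berti, R. Feola, M. Procesi, S. Terracina. Reducibility of Klein--Gordon equations with maximal order perturbations. arXiv:2402.11377.
\bibitem[BP]{BP} E. Bombieri, J. Pila. The number of integral points on arcs and ovals. \emph{Duke Math. J.} 59 (1989).
\bibitem[Bo]{Bo} J. Bourgain. \emph{Green's function estimates for lattice Schr\"odinger operators and applications}. Princeton University Press, 2005.
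\bibitem[BG]{BG} J. Bourgain, M. Goldstein. On nonperturbative localization with quasi-periodic potential. \emph{Ann. of Math.} 152 (2000).
\bibitem[BGS]{BGS} J. Bourgain, M. Goldstein, W. Schlag. Anderson localization for Schr\"odinger operators on $\Z^2$ with quasi-periodic potential. \emph{Acta Math.} 188 (2002).
\bibitem[CT]{CT} J.-M. Combes, L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34 (1973).
\bibitem[E1]{E92} L. H. Eliasson. Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation. \emph{Comm. Math. Phys.} 146 (1992).
\bibitem[E2]{E} L. H. Eliasson. Almost reducibility for the quasi-periodic linear wave equation. As cited in \cite{BFPT}.
\bibitem[F]{F} L. Franzoi. Reducibility for a linear wave equation with Sobolev smooth fast-driven potential. \emph{Discrete Contin. Dyn. Syst.} (2023); arXiv:2301.08009.
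\bibitem[FM]{FM} L. Franzoi, A. Maspero. Reducibility for a fast-driven linear Klein--Gordon equation. \emph{Ann. Mat. Pura Appl.} 198 (2019); arXiv:1806.01704.
\bibitem[GK]{GK} I. Gohberg, M. Krein. \emph{Introduction to the theory of linear nonselfadjoint operators}. Amer. Math. Soc., 1969.
\bibitem[HY]{HY} H. He, J. You. Full measure reducibility for generic one-parameter family of quasi-periodic linear systems. \emph{J. Dynam. Differential Equations} 20 (2008).
\bibitem[Kr]{Kr} R. Krikorian. R\'eductibilit\'e presque partout des flots fibr\'es quasi-p\'eriodiques \`a valeurs dans des groupes compacts. \emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999).
\bibitem[Ku]{Ku} S. Kuksin. Hamiltonian perturbations of infinite-dimensional linear systems with an imaginary spectrum. \emph{Funct. Anal. Appl.} 21 (1987).
\bibitem[Li]{Li} J. Li. Reducibility, Lyapunov exponent, pure point spectra property for quasi-periodic wave operator. arXiv:1706.06713.
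\bibitem[Liu]{Liu} W. Liu. Quantitative inductive estimates for Green's functions of non-self-adjoint matrices. arXiv:2007.00578.
\bibitem[Mi]{Mi} J. Milnor. On the Betti numbers of real varieties. \emph{Proc. Amer. Math. Soc.} 15 (1964).
\bibitem[Sun]{Sun} Y. Sun. Reducibility of Schr\"odinger equation at high frequencies. \emph{J. Math. Phys.} 61 (2020).
\bibitem[YS]{YS} V. Yakubovich, V. Starzhinskii. \emph{Linear differential equations with periodic coefficients}. Wiley, 1975.
\end{thebibliography}
\end{document}
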